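\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\lp}{\preccurlyeq}

\begin{document}

\title[Sharp counting of non-free tuples]{Sharp counting of non-free tuples in $\SL_2(\Z)$ and its congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the number of $s$-tuples of matrices of height at most $X$ in $\Gamma_0(Q)$ which do not freely generate a free group. It holds uniformly in the full range $1\le Q\le X$, with relative error $X^{-1+o(1)}$. All but a proportion $X^{-1+o(1)}$ of these tuples contain a matrix of finite order or two commuting matrices, and for $s\ge3$ this exponent is exact for every $Q$. This improves an upper bound of K.~Bulinski, A.~Ostafe and I.~E.~Shparlinski.
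\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
The height of a matrix
\[
A=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\SL_2(\Z)
\]
is $\|A\|=\max\{|a|,|b|,|c|,|d|\}$. Let $\Gamma_0(Q)$ be the subgroup defined by $Q\mid c$, and let $\Gamma_0(Q,X)$ be the set of its elements of height at most $X$. A tuple $(A_1,\ldots,A_s)$ is \emph{free} if the homomorphism which it defines on the free group $F_s$ is injective. We study the number $N_s(Q,X)$ of non-free tuples in $\Gamma_0(Q,X)^s$.

The question goes back to Fuchs and Rivin~\cite{FR}. For generic freeness in other settings, see Aoun~\cite{Aou} and Han and Yang~\cite{HY}. Bulinski, Ostafe and Shparlinski~\cite{BOS} have shown, by ping pong, that for $Q\le X$
\begin{equation}\label{eq:BOS}
N_s(Q,X)\le X^{2s-1+o(1)}Q^{-s+1},
\end{equation}
and also that $N_s(1,X)\gg X^{2s-1}$. We know of no later improvement of~\eqref{eq:BOS}. Here we replace it by an asymptotic formula.

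Let $G=\#\Gamma_0(Q,X)$, and let $T$ be the number of matrices of finite order in $\Gamma_0(Q,X)$. Put $\delta_Q=1$ if $\Gamma_0(Q)$ has elliptic elements, that is, if $r^2+1$ or $r^2-r+1$ has a root modulo $Q$, and put $\delta_Q=0$ otherwise. For $Q\le X$, by~\cite{BOS} and Lemma~\ref{lem:single} below,
\begin{equation}\label{eq:GT}
G=X^{2+o(1)}Q^{-1},\qquad
T=\begin{cases}X^{1+o(1)}Q^{-1}&\text{if }\delta_Q=1,\\ 2&\text{if }\delta_Q=0.\end{cases}
\end{equation}

A tuple is obviously non-free if one entry has finite order or two entries commute. Let $N_s^*(Q,X)$ count the non-free tuples in $\Gamma_0(Q,X)^s$ with neither property.

\begin{thm}\label{thm:exc}
Fix $s\ge2$. As $X\to\infty$, uniformly over $1\le Q\le X$,
\[
N_s^*(Q,X)\le\left(X+\delta_QX^2Q^{-2}\right)G^{s-2}X^{o(1)}.
\]
For $s\ge3$ this holds with equality.
\end{thm}

The obviously non-free tuples can be counted precisely. Define
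\[
\kappa(Q)=\frac{16}{Q^2}\sum_{v=1}^\infty\ \sum_{\substack{u\in\Z\\ \gcd(u,v)=1}}\frac{\gcd(Q,v^2)^2}{\max\{|u|,v\}^4}
\]
and
\begin{align*}
M_s(Q,X)=sTG^{s-1}&+\binom s2\left(4G+\kappa(Q)X^2\right)G^{s-2}\\
&+\sum_{j=2}^s\binom sj(4X)^j(G-4X)^{s-j}.
\end{align*}

\begin{thm}\label{thm:main}
Fix $s\ge2$. As $X\to\infty$, uniformly over $1\le Q\le X$,
\[
N_s(Q,X)=\left(1+O\left(X^{-1+o(1)}\right)\right)M_s(Q,X).
\]
\end{thm}

\begin{cor}\label{cor:order}
In the same range, $N_s(Q,X)\asymp TG^{s-1}+X^2G^{s-2}$, and so
\[
N_s(Q,X)=\left(\delta_QX^{2s-1}Q^{-s}+X^{2s-2}Q^{-s+2}\right)X^{o(1)}.
\]
\end{cor}

Thus the true saving over~\eqref{eq:BOS} is $\min\{Q,X/Q\}$ if $\delta_Q=1$ and $X/Q$ if $\delta_Q=0$. Moreover, for $s\ge3$ and all $Q\le X$ we have $N_s^*(Q,X)=X^{-1+o(1)}N_s(Q,X)$.

For a fixed level all constants are explicit. Let $\psi(Q)=Q\prod_{p\mid Q}(1+1/p)$, and let $\nu_2,\nu_3$ be the numbers of elliptic points of orders $2$ and $3$ on $\Gamma_0(Q)\backslash\mathbb H$.

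\begin{cor}\label{cor:fixed}
Fix $s\ge2$ and $Q\ge1$, and put $g_Q=96/(\pi^2\psi(Q))$. If $\delta_Q=1$ then
\[
N_s(Q,X)\sim \frac{12\nu_2+32\nu_3/\sqrt3}{\pi\psi(Q)}\,s\,g_Q^{s-1}X^{2s-1},
\]
while if $\delta_Q=0$ then
\[
N_s(Q,X)\sim\left(2s^2g_Q+\binom s2(16+\kappa(Q))\right)g_Q^{s-2}X^{2s-2}.
\]
\end{cor}

The group $\SL_2(\Z)$ itself corresponds to $\psi(1)=\nu_2=\nu_3=1$.

Instead of ping pong we use the foldings of Stallings~\cite{Sta}, in their version for actions on trees, see~\cite{BF}. Counting words which can be read in a graph of bounded rank is an idea of Arzhantseva and Ol'shanskii~\cite{AO}. The observation that an edge traced only once splits off a free factor is used for counting by Puder~\cite{Pud}. To obtain sharp bounds we stop folding just before the graph becomes too dense. Uniformity in $Q$ comes from a weight which measures how much a matrix winds around the cusps.

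\subsection{Notation and conventions}
The symbols $O$, $\ll$, $\gg$, $\asymp$ have their usual meaning. We write $u\lp v$ for $u\le X^{o(1)}v$, and $u\approx H$ for $H\le u<2H$ with $H$ a power of $2$. Throughout,
\[
Y=X^\eta
\]
for a small fixed $\eta>0$. All estimates are uniform in $Q$ but may depend on $s$ and $\eta$, except that \emph{the exponent in $Y^{O(1)}$ depends only on $s$}. We use the divisor bound without comment. As in~\cite{BOS}, $\Gamma_0^*(Q,X)$ is the set of $A\in\Gamma_0(Q,X)$ with $c\ne0$.

A tuple is free if and only if its image in $\PSL_2(\Z)$ is free. In arguments with words and trees we therefore identify $A$ with $-A$, which changes our upper bounds only by constant factors.

The \emph{trace triple} of $A,B\in\SL_2(\Z)$ is $(x,y,z)=(\Tr A,\Tr B,\Tr AB)$. By the Fricke identity, $\Delta(A,B)=\Tr(ABA^{-1}B^{-1})-2$ satisfies
\begin{equation}\label{eq:Fricke}
\Delta(A,B)=-\det(AB-BA)=x^2+y^2+z^2-xyz-4.
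\end{equation}
This integer is invariant under automorphisms of $F_2$, and is divisible by $Q$ if $A,B\in\Gamma_0(Q)$. It vanishes only when $A$ and $B$ have a common eigenvector, and in $\SL_2(\Z)$ this forces them to commute.

\section{Preliminaries on the folding method}

\subsection{Words and paths}
Let
\[
L=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad
R=\begin{bmatrix}1&0\\1&1\end{bmatrix},\quad
S=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad V=SL.
\]
The \emph{letters} $L,R$ generate a free monoid, whose elements we call \emph{words}. A \emph{run} is a maximal block of equal letters; its height is its length. Deleting letters never increases the height, and $\|W_1W_2\|\le2\|W_1\|\|W_2\|$.

A product of words is \emph{proper} if none of its runs meets two factors. For a proper product,
\begin{equation}\label{eq:proper}
\|W_1\cdots W_r\|\ge\|W_1\|\cdots\|W_r\|.
\end{equation}
Indeed, if $W_1$ ends with $L$ and $W_2$ starts with $R$, then their heights are attained in the second column and the second row, respectively. The other case is symmetric.

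There are $O(H^2)$ words of height at most $H\le X$, and each has $O(\log X)$ runs. By~\eqref{eq:proper}, only $\lp H$ of them have a bounded number of runs.

Let $\cT$ be the Bass--Serre tree of $\PSL_2(\Z)=\langle S\rangle*\langle V\rangle$. Its edges are the group elements, and $g$ joins the white vertex $g\langle S\rangle$ to the black vertex $g\langle V\rangle$. At each interior black vertex, a geodesic $\gamma$ passes from an edge $g$ to $gV$ or $gV^{-1}$. Recording $L=SV$ or $R=SV^{-1}$, respectively, we get a word $W(\gamma)$, whose height we call the height of $\gamma$. Reversing $\gamma$ replaces $W(\gamma)$ by its transpose $W(\gamma)^t$.

Let $o=\langle S\rangle$, and let $W=\lambda_1\cdots\lambda_n$ be the word of $[o,Ao]$. There is $\sigma\in\{1,S\}$ such that the edge after the $j$th letter is $\sigma\lambda_1\cdots\lambda_j$ for all $j$. In particular,
\begin{equation}\label{eq:normal}
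A=\sigma W\sigma',\qquad \sigma,\sigma'\in\{1,S\},\qquad \|A\|=\|W\|.
\end{equation}

\subsection{Models and folds}\label{sec:folds}
Let $k\le s$, let $\mathbf A=(A_1,\ldots,A_k)\in\Gamma_0(Q,X)^k$ have entries of infinite order, and let $\rho:F_k\to\PSL_2(\Z)$ be the associated homomorphism.

\begin{defn}
A \emph{model} of $\mathbf A$ is a finite graph $\Theta$ with a base vertex $*$, together with
\begin{itemize}
\item closed paths $\gamma_1,\ldots,\gamma_k$ at $*$ which cover $\Theta$ and form a basis of $\pi_1(\Theta,*)$, identifying this group with $F_k$;
\item a $\rho$-equivariant graph morphism $f$ from the universal cover $\widetilde\Theta$ to $\cT$ which maps the based lift of each $\gamma_i$ isomorphically onto $[o,A_io]$.
\end{itemize}
\end{defn}

For example, the geodesics $[o,A_io]$ glued at their ends form a model, the \emph{rose}. Every model is bipartite. A path in $\Theta$ is \emph{legal} if $f$ is injective on its lifts; it then has a word and a height. Every edge $e$ has a well-defined \emph{coset} $\Gamma_0(Q)f(\widetilde e)$.

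If $f$ is not injective, then two distinct edges $e,e'$ at some vertex have adjacent lifts with the same image. If their other endpoints differ, then identifying $e$ with $e'$ is a homotopy equivalence onto a smaller model. We call this a \emph{fold}. Otherwise $e\cup e'$ is a cycle whose image under $\rho$ fixes a vertex of $\cT$, and so has finite order. We call it a \emph{torsion bigon}. If $f$ is injective then so is $\rho$. Hence repeated folding leads to an injective $f$ if $\mathbf A$ is free, and to a torsion bigon if it is not.

The \emph{nodes} of $\Theta$ are $*$ and the vertices of degree at least $3$. All other vertices have degree $2$, so the nodes cut $\Theta$ into at most $3k$ \emph{arcs}. Each arc is a subpath of some $\gamma_i$, so it is legal and has height at most $X$. An arc is \emph{short} if its height is at most $Y$, and \emph{long} otherwise. The model is \emph{sparse} if every connected union of short arcs has rank (first Betti number) at most $1$.

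\begin{lem}\label{lem:Delta}
There is $C=C(s)$ with the following property. Let $Z$ be a connected union of arcs of height at most $4Y$, of rank at least $2$, and let $\rho$ be injective on $\pi_1(Z)$. Then two members of some basis of $\pi_1(Z)$ have images $B,B'$ with $0<|\Delta(B,B')|\le Y^C$. In particular $Q\le Y^C$.
\end{lem}

\begin{proof}
A spanning tree gives a basis of loops made of $O(k)$ arcs each. After a common conjugation, their images are products of $O(k)$ words of arcs and $O(k)$ factors $S,V^{\pm1}$. So they have height $Y^{O(1)}$. They do not commute, and $Q\mid\Delta(B,B')$.
\end{proof}

\begin{lem}\label{lem:stop}
Suppose that $\mathbf A$ is non-free and has at most one entry of height at most $Y$. Then there are a sparse model $\Theta$, a connected subgraph $Z$ and a set $I\subseteq\{1,\ldots,k\}$ such that:
\begin{enumerate}
\item[(i)] $Z$ is a union of arcs of height at most $4Y$, and is either a torsion bigon or of rank at least $2$;
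\item[(ii)] $\Theta_I=\bigcup_{i\in I}\gamma_i$ contains $Z$, and the $\gamma_i$, $i\in I$, form a basis of $\pi_1(\Theta_I)$;
\item[(iii)] these paths traverse every arc of $\Theta_I$ outside $Z$ at least twice in total.
\end{enumerate}
\end{lem}

\begin{proof}
The rose is sparse. Fold until we reach a sparse model $\Theta$ which either has a torsion bigon, or folds along some $e,e'$ onto a model $\Theta'$ which is not sparse. In the first case let $Z$ be the bigon.

In the second case, let $Z'\subseteq\Theta'$ be a connected union of short arcs of rank at least $2$. Its preimage, with $e,e'$ added if $Z'$ contains the merged vertex, is connected and has rank at least $2$. Prune it to a subgraph $Z$ without vertices of degree $1$. Any such subgraph is a union of arcs. The common vertex of $e,e'$ is a node, because the turn between them is not legal. So $e,e'$ can only be end edges of arcs. After they are removed, each arc of $Z$ maps into a single arc of $Z'$. Restoring them adds at most two letters, which gives~(i).

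Let $I$ be minimal subject to~(ii). Suppose that an arc $e\not\subseteq Z$ is traversed only once, by $\gamma_i$. Then $e$ does not separate $\Theta_I$, and $\pi_1(\Theta_I)=\pi_1(\Theta_I\setminus e)*\langle\gamma_i\rangle$. Killing $\gamma_i$, we see that the other paths generate $\pi_1(\Theta_I\setminus e)$. Their union thus contains every reduced closed path at $*$ in $\Theta_I\setminus e$. So it has the same fundamental group and contains $Z$. This contradicts the minimality of $I$.
\end{proof}

\subsection{Paths in sparse models}
A reduced path in a graph of rank at most $1$ consists of a simple path, a power of the cycle, and at most two more simple paths. So a legal path $\gamma$ in a sparse model splits into \emph{segments} of three types: at most two incomplete arcs at its ends, complete arcs, and powers $\zeta^m$ of cycles made of short arcs. This can be done so that any $K$ consecutive segments include a long arc, where $K=K(s)$. Each traversal of a long arc is a segment.

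The \emph{core} of a segment is its word with the first and last runs removed. If the core of $\zeta^m$ is nonempty, then both letters occur in each period. In this case $m\ll\log X$, provided that $\gamma$ has height at most $X$.

\begin{lem}\label{lem:decomp}
There is $D=D(s,\eta)$ with the following property. If $\gamma$ is a legal path of height at most $X$ in a sparse model, then $W(\gamma)$ is a proper product of at most $D$ factors. They are the nonempty cores of the segments of $\gamma$, and some single runs.
\end{lem}

\begin{proof}
Each core consists of complete runs of $W(\gamma)$. Call the remaining runs \emph{outer}. They separate the cores, so it suffices to bound their number. A segment meets at most two outer runs, and there is at most one letter between consecutive segments. Hence a block of consecutive runs with $3K+9$ outer ones contains the whole word of a long arc, and has height greater than $Y$. By~\eqref{eq:proper} there are at most $1/\eta$ disjoint blocks of this kind.
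\end{proof}

We say that a run \emph{ends at} the coset of the edge after its last letter.

\begin{lem}\label{lem:classes}
In a given sparse model, the legal paths of height at most $X$ fall into $\lp1$ classes with the following property. Within a class, the words differ only in the lengths of at most $D$ specified runs, the outer ones. Each of these, unless it is the last run of the word, ends at a coset which depends only on the class.
\end{lem}

\begin{proof}
Record the sequence of factors in Lemma~\ref{lem:decomp}, but only the letter of each outer run. Every core is a block of runs in the word of an arc, or is the core of some $\zeta^m$ with $m\ll\log X$. So there are $O(\log^2X)$ possibilities for it.

Also record the edge of $\Theta$ after each outer run other than the last run. The letter changes there. So this edge is within distance $2$ of a node, or lies between two runs of the word of an arc. This leaves $O(\log X)$ possibilities.
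\end{proof}

\section{Counting non-free pairs}

\subsection{Some counting results for single matrices}
Let $\cE$ be the set of $g\in\SL_2(\Z)$ such that $gSg^{-1}$ or $gVg^{-1}$ lies in $\Gamma_0(Q)$. It is a union of cosets $\Gamma_0(Q)g$. Every elliptic element of $\Gamma_0(Q)$ has the form $\pm gEg^{-1}$ with $g\in\cE$ and $E\in\{S,V^{\pm1}\}$.

\begin{lem}\label{lem:single}
Let $1\le H\ll X$.
\begin{enumerate}
\item[(i)] We have $\#\Gamma_0^*(Q,H)\lp H^2/Q$.
\item[(ii)] There are $\lp H$ matrices in $\SL_2(\Z)$ of height at most $H$ with any given trace.
\item[(iii)] There are $\lp H^2/Q$ matrices in $\cE$ of height at most $H$.
\item[(iv)] If $\delta_Q=1$ then $T=X^{1+o(1)}/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts~(i) and~(ii) follow from $ad-bc=1$ and the divisor bound, after fixing $(b,c)$ and $a$, respectively; see~\cite[Section~3.1]{BOS}.

Up to sign, the off-diagonal entries of $gEg^{-1}$ are the values of $u^2+v^2$ or $u^2-uv+v^2$ at the rows of $g$. For $g\in\cE$, the value $n$ at the bottom row is a positive multiple of $Q$. Each $n\le3H^2$ gives $\lp1$ bottom rows, each with $O(Hn^{-1/2})$ top rows. Summing over $n$ proves~(iii). Taking $H\asymp X^{1/2}$ gives the upper bound in~(iv).

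Suppose that $r^2-tr+1$, with $t\in\{0,1\}$, has a root modulo $Q$. Then it has a root $0\le r<c$ modulo $c=Qp$, where $p=1$ or $p\equiv1\pmod{12}$ is prime. The matrix
\begin{equation}\label{eq:ell}
\begin{bmatrix}r&-(r^2-tr+1)/c\\c&t-r\end{bmatrix}
\end{equation}
is elliptic of height $c$. Hence $T\gg X/(Q\log X)$.
\end{proof}

\subsection{Pairs with given traces}

\begin{lem}\label{lem:conj}
Let $(A,B)$ be a non-commuting pair with trace triple $(x,y,z)$, and let $H=\max\{|x|,|y|,1\}$. Then there are $\lp X/H$ simultaneous $\SL_2(\Z)$-conjugates of $(A,B)$ with both heights at most $X$.
\end{lem}

\begin{proof}
We may assume that $\|A\|,\|B\|\le X$. Let $(A',B')=g^{-1}(A,B)g$ be another such pair. The linear system $Ag=gA'$, $Bg=gB'$ has a one-dimensional solution space, so $\|g\|\ll X^3$ by Cramer's rule. Thus the point $gi\in\mathbb H$ is within hyperbolic distance $O(\log X)$ of $i$.

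One of $A,B,A+B$ has discriminant $d_0$ with $|d_0|\gg H^2$. This is clear unless $x^2=y^2=4$, and then $A+B$ has discriminant $2(2z-xy)$, whose square is $16\Delta(A,B)\neq0$. Let $J$ be the traceless part of this matrix, multiplied by $2|d_0|^{-1/2}$. It acts on $\mathbb H$ as a reflection or a half-turn. The sum of the squares of the entries of $g^{-1}Jg$ is $2\cosh2r$, where $r$ is the distance from $gi$ to the fixed set of $J$. Hence $e^r\ll X/H$.

So $gi$ lies in a region whose unit neighbourhood has area $O(XH^{-1}\log X)$. The orbit of $i$ is uniformly discrete, and the result follows.
\end{proof}

\begin{lem}\label{lem:small}
For $1\le K\le X$, there are $\lp XK^{17}$ pairs of matrices in $\SL_2(\Z)$ of height at most $X$ with $0<|\Delta(A,B)|\le K$.
\end{lem}

\begin{proof}
We first show that a trace triple with $\Delta\ne0$ belongs to $O(|\Delta|^{16})$ conjugacy classes of pairs. The ring $\mathcal O=\Z+\Z A+\Z B+\Z AB$ has index $|\Delta|$ in $\mathrm M_2(\Z)$, as one sees from the Gram determinant of the trace form. Its multiplication table depends only on the triple. So any pair with the same triple is the image of $(A,B)$ under an automorphism $\phi$ of $\mathrm M_2(\Q)$. The lattice $\phi^{-1}(\mathrm M_2(\Z))$ lies between $\mathcal O$ and $\Delta^{-1}\mathcal O$, which leaves at most $|\Delta|^{16}$ possibilities. It determines the pair up to $\operatorname{GL}_2(\Z)$-conjugacy.

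Now fix $\Delta$ and $H=\max\{|x|,|y|,1\}\le 2X$. If $H\le2$ there are $O(1)$ triples. Otherwise, say $|x|=H$. Then~\eqref{eq:Fricke} reads $y^2-xyz+z^2=\Delta+4-x^2$, a norm equation in the real quadratic field $\Q(\sqrt{x^2-4})$. Counting ideals and units shows that it has $\lp1$ solutions with $y,z\ll X^2$. It remains to apply Lemma~\ref{lem:conj} and to sum over $H$ and $\Delta$.
\end{proof}

\begin{lem}\label{lem:pairs}
We have $N_2^*(Q,X)\lp\delta_Q(X+X^2Q^{-2})$.
\end{lem}

\begin{proof}
Let $(A,B)$ be counted by $N_2^*(Q,X)$. A torsion bigon is part of a basis, so some automorphism of $F_2$ takes $(A,B)$ to a pair with an entry of finite order. This entry is elliptic, since $AB\ne BA$. In particular $\delta_Q=1$.

Suppose first that $A^{-1}B=\pm gEg^{-1}$ is elliptic, with $g\in\cE$ and $E\in\{S,V^{\pm1}\}$. Put $g'=Ag\in\cE$, and let $\mathbf v$ be the longer column of $g^{-1}$. Up to sign, $g'\mathbf v$ and $g'E\mathbf v$ are columns of $A$ and $B$. The vectors $\mathbf v,E\mathbf v$ have length $\asymp\|g\|$ and determinant of size $\asymp\|g\|^2$. Hence $\|g\|\|g'\|\ll X$, and Lemma~\ref{lem:single}(iii) gives $\lp X^2Q^{-2}$ pairs. The same bound holds if $AB$ is elliptic.

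We show that there are $\lp X$ other pairs. Automorphisms of $F_2$ act on trace triples through permutations and the moves $(x,y,z)\mapsto(x,y,xy-z)$. Take a shortest chain of moves which leads to the triple of $(A,B)$ from a triple $(t,y_0,z_0)$, in some order, with $|t|\le1$. Its first move replaces $t$, and $|y_0|,|z_0|\ge2$. Changing the signs of $A,B$, we may assume that $y_0,z_0\ge2$. No move undoes the previous one, so by induction each move produces a new strict maximum.

Since $AB$ and $A^{-1}B$ are not elliptic, one of $(x,y,z)$ and $(x,y,xy-z)$ occurs in the chain after at least one move and has maximum $\max\{x,y\}$. We count such triples with maximum at most $H\ll X$, as is usual for Markoff trees, see~\cite{Zag}. Note that $y_0z_0\le H+1$.

A move which keeps $u,v\ge3$ produces $w$ with $w-1\ge(u-1)(v-1)$. Index the triples reached from there on by coprime pairs $(p,q)$, as in the Stern--Brocot tree. The triple with index $(p,q)$ has maximum at least $2^{p+q}$, so only $O(\log^2X)$ of them occur. This deals with $y_0,z_0\ge3$.

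If $y_0=2$, the moves which keep this coordinate produce an arithmetic progression with difference $z_0-t\ge z_0/2$. So there are $O(H/z_0)$ of them, and symmetrically if $z_0=2$. Every other move keeps two coordinates which are at least $3$. Summing over $t,y_0,z_0$, we get $\lp H$ triples in all.

Each of these triples belongs to as many conjugacy classes as $(t,y_0,z_0)$ does. In a pair $(E,B_0)$ with the latter triple we may take $E\in\{\pm S,\pm V^{\pm1}\}$. Then $EB_0-B_0E$ has determinant $-\Delta$ and lies in a fixed lattice of rank $2$ on which the determinant is a definite form. So it has $\lp1$ possible values. It determines $B_0$ modulo $\Q[E]$, and then $y_0,z_0$ determine $B_0$. Thus there are $\lp1$ classes for each triple. Lemma~\ref{lem:conj} and a dyadic summation over $H$ finish the proof.
\end{proof}

\section{Counting non-free $s$-tuples}

\subsection{A weight on $\Gamma_0^*(Q,X)$}
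Because of the cusps and the elliptic points, a free tuple can have many non-free extensions. We show that the matrices which give them are correspondingly rare.

Consider factorisations
\begin{equation}\label{eq:fact}
A=\sigma W_1MW_2\sigma',\qquad\sigma,\sigma'\in\{1,S\},
\end{equation}
with words $W_1,M,W_2$, of the following three kinds. Each has a \emph{size} $h$.
\begin{enumerate}
\item[(a)] $M$ and $W_2$ are empty. Here $h=1$.
\item[(b)] $M$ has at least two runs and at most three letters outside its first and last runs, and $W_1\cdot M\cdot W_2$ is proper. Here $h=\|M\|$.
\item[(c)] $M=M_0U\lambda U^t$, where $M_0$ has at most three runs and $\lambda$ is a letter or empty. The product $W_1\cdot M_0\cdot U\cdot U^t\cdot W_2$ is proper, and $\sigma W_1M_0U\lambda\in\cE$. Here $h=\|M_0\|\|U\|^2$.
\end{enumerate}
In~(c) we regard the decomposition of $M$ as part of $M$. By~\eqref{eq:proper} we always have $h\|W_1\|\|W_2\|\le\|A\|$. There are $\lp H$ possibilities for $M$ with $h\le H\le X$.

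Let $\mu^n$ be a run of $W_1$ or $W_2$, and let $g$ be the product of everything before it in~\eqref{eq:fact}. Let $w$ be the least positive integer with $g\mu^wg^{-1}\in\Gamma_0(Q)$. The \emph{twist} of the run is $\lceil n/w\rceil$. Given $\Gamma_0(Q)g$ and $\mu$, the length $n$ is determined by the twist and by the coset $\Gamma_0(Q)g\mu^n$ at which the run ends.

A \emph{marking} of $A\in\Gamma_0^*(Q,X)$ is a factorisation as above, together with a set $J$ of at most $2D+1$ runs of $W_1$ and $W_2$. Its \emph{weight} is $ht$, where $t$ is the product of the twists of the runs in $J$. Let $\omega(A)$ be the largest weight of a marking of $A$. Then $1\le\omega(A)\le X$.

\begin{lem}\label{lem:rare}
For $N\ge1$ there are $\lp G/N$ matrices $A\in\Gamma_0^*(Q,X)$ with $\omega(A)\ge N$.
\end{lem}

\begin{proof}
Let $1\le H,H_1,H_2\ll X$. We first show that the number of factorisations~\eqref{eq:fact} of matrices in $\Gamma_0(Q)$ with $c\ne0$, $\|W_i\|\le H_i$ and $h\le H$ is
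\begin{equation}\label{eq:untw}
\lp HH_1^2H_2^2/Q.
\end{equation}
For kind~(a) this is Lemma~\ref{lem:single}(i).

For kind~(b), write $M=\lambda^{n_1}U\mu^{n_2}$, displaying the first and last runs, and fix $\sigma,\sigma',\lambda,\mu,U$. Then $|c|=\mathbf xU\mathbf y$, where $\mathbf x$ is a row of $W_1\lambda^{n_1}$ and $\mathbf y$ is a column of $\mu^{n_2}W_2$. One entry $u_1$ of $\mathbf x$ is not affected by $\lambda^{n_1}$, so $u_1\le H_1$. The other entry satisfies $v_1\ge\max\{u_1,1\}$. Define $u_2,v_2$ from $\mathbf y$ in the same way. Then
\[
|c|=pv_1v_2+qv_1u_2+ru_1v_2+r'u_1u_2,
\]
where $p,q,r,r'$ are the entries of $U$ in some order and $pr'-qr=\pm1$. We have $p\ge1$, since $p=0$ would force $\lambda=\mu$ and $U$ to be a power of $\lambda$. Hence
\begin{equation}\label{eq:div}
p|c|\mp u_1u_2=(pv_1+ru_1)(pv_2+qu_2)>0.
\end{equation}
Let $n_i\approx N_i$ and $v_i\approx K_i$, so that $N_1N_2\le H$. There are $O(K_1K_2/Q)$ choices for $c\ne0$ and $O(H_1H_2)$ choices for $u_1,u_2$. Then~\eqref{eq:div} leaves $\lp1$ choices for $v_1,v_2$. The vectors $\mathbf x$ and $\mathbf y$ can be completed to $W_1\lambda^{n_1}$ and $\mu^{n_2}W_2$ in $O(H_1N_1/K_1)$ and $O(H_2N_2/K_2)$ ways. Multiplying, we get~\eqref{eq:untw}.

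For kind~(c), let $\|U\|\approx K$. We have
\[
(U^tW_2\sigma')^{-1}=A^{-1}\sigma W_1M_0U\lambda\in\cE.
\]
By Lemma~\ref{lem:single}(iii) there are $\lp K^2H_2^2/Q$ choices for the word $U^tW_2$, and it can be cut properly in $O(\log X)$ ways. There are $\lp H/K^2$ choices for $M_0$ and $O(H_1^2)$ for $W_1$. Again~\eqref{eq:untw} follows.

Now take a marking with $h\approx H$ and $t\approx t_0$, where $Ht_0\gg N$. Replace the length $n$ of each run in $J$ by its least positive residue modulo $w$, which is at most $2n/\lceil n/w\rceil$. Every run still ends at the same coset. So we get a factorisation of the same kind and size of some matrix in $\Gamma_0(Q)$. This matrix has $c\ne0$, because the positions of the zero entries of a word depend only on which letters occur in it.

Cutting $W_1,W_2$ at the ends of the runs in $J$ and using~\eqref{eq:proper}, we see that the new words satisfy $\|W_1'\|\|W_2'\|\ll X/(Ht_0)$. By~\eqref{eq:untw} there are $\lp X^2/(QHt_0^2)$ new factorisations. The old one is recovered from $J$ and the twists, for which there are $\lp t_0$ choices. Summing over $H$ and $t_0$ gives the result.
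\end{proof}

\begin{lem}\label{lem:extend}
Let $Q>Y^C$, let $2\le k\le s$, and let $\mathbf B\in\Gamma_0(Q,X)^{k-1}$ be free. For $N\ge1$ there are $\lp N$ matrices $A\in\Gamma_0^*(Q,X)$ of infinite order such that $\omega(A)\le N$ and $(\mathbf B,A)$ is non-free.
\end{lem}

\begin{proof}
Fix a model $\Theta$ of $\mathbf B$ with $f$ injective. It is sparse by Lemma~\ref{lem:Delta}. Let $\cP=f(\widetilde\Theta)$, and consider the initial and terminal parts
\[
\alpha=[o,Ao]\cap\cP,\qquad\beta=[o,Ao]\cap A\cP
\]
of $[o,Ao]$. If they overlap, shorten $\beta$ so that they share just one vertex. Both correspond to legal paths in $\Theta$ with the same words and cosets. With $A$ as in~\eqref{eq:normal}, we claim that one of the following holds.
\begin{enumerate}
\item[(I)] $W=W(\alpha)UW(\beta)$, where $U$ has at most three letters.
\item[(II)] $W=W(\alpha)\lambda_1U\lambda U^t\lambda_2W(\beta)$, where $U$ is nonempty, each of $\lambda,\lambda_1,\lambda_2$ is a letter or empty, and $\sigma W(\alpha)\lambda_1U\lambda\in\cE$.
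\end{enumerate}

If $\alpha$ meets $\beta$, then (I) holds. Otherwise, attach the bridge between them to $\Theta$ as a new arc. This gives a model of $(\mathbf B,A)$. The first edge of the bridge is not in $\cP$ and the last is not in $A\cP$. So the only possible fold identifies these two edges with each other. After it, the only possible fold identifies the end edges of the rest of the bridge, and so on.

Since $(\mathbf B,A)$ is non-free, this continues until only a torsion bigon is left. So some element of $\Gamma_0(Q)$ fixes the midpoint of the bridge and maps one half onto the other. The edges at the midpoint therefore lie in $\cE$, and the word of the bridge is $U\lambda U^t$, where $U$ is the word of its first half. We get~(I) if $U$ is empty and~(II) otherwise.

Fix $\sigma,\sigma'$ and the classes of $\alpha$ and $\beta$ from Lemma~\ref{lem:classes}. There are $\lp1$ choices. Now every outer run of $\alpha$, apart from its last run, ends at a prescribed coset. So does every outer run of $\beta$, since the last run of $W$ ends at $\Gamma_0(Q)\sigma'$. We next choose a marking of $A$.

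In case~(I), let $M$ be the product of the last run of $W(\alpha)$, the word $U$ and the first run of $W(\beta)$, omitting runs which do not exist. Let $J$ consist of the other outer runs of $\alpha$ and $\beta$. If $M$ has at least two runs, this is a marking of kind~(b). If it is a single run, then it too ends at a prescribed coset. We then add it to $J$ and use kind~(a) instead.

In case~(II), write $U=\mu^nU_0$, where $\mu^n$ is the first run. Write $W(\alpha)=W_1W_0$, where $W_0$ is the last run (empty if $W(\alpha)$ is). Put
\[
M_0=W_0\lambda_1\mu^n,\qquad M=M_0U_0\lambda U_0^t,\qquad W_2=(\mu^t)^n\lambda_2W(\beta).
\]
This is a factorisation of kind~(c). Let $J$ consist of the outer runs of $\alpha$ in $W_1$ and the runs of $W_2$ which contain an outer run of $\beta$. All of them end at prescribed cosets. Note that $\sigma W_1M_0U_0$ determines an initial part of $[o,Ao]$ which leaves $\cP$. It therefore determines $\alpha$, and hence $n$.

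In each case, $A$ is recovered from left to right from $M$, the twists of the runs in $J$, and $O(1)$ further choices. Since $ht\le\omega(A)\le N$, there are $\lp N$ possibilities.
\end{proof}

\subsection{Minimal non-free tuples}
A non-free tuple is \emph{minimal} if all its proper subtuples are free.

\begin{lem}\label{lem:minimal}
For $3\le k\le s$ there are $\lp XG^{k-2}$ minimal non-free tuples in $\Gamma_0(Q,X)^k$.
\end{lem}

\begin{proof}
Since $\eta$ is arbitrary, it suffices to prove the bound $\lp Y^{O(1)}XG^{k-2}$. The entries have infinite order and no two of them commute. By Lemma~\ref{lem:small} we may discard the tuples with $|\Delta(A_i,A_j)|\le Y^C$ for some $i\ne j$. Taking $C$ large, we may then assume that at most one entry has height at most $Y$.

For each remaining tuple, choose $\Theta,Z,I$ as in Lemma~\ref{lem:stop}. If $\#I<k$, then $\rho$ is injective on $\pi_1(\Theta_I)$. So $Z$ has rank at least $2$, and Lemma~\ref{lem:Delta} gives $Q\le Y^C$. If moreover $I=\{i,j\}$, then $Z$ carries all of $\pi_1(\Theta_I)$, and the same lemma gives $|\Delta(A_i,A_j)|\le Y^C$, which we have excluded. Thus $\#I\ge3$, and $\#I=k$ if $Q>Y^C$.

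Call an arc of $\Theta_I$ \emph{large} if its height exceeds $4Y$ and its core is nonempty. Number the large arcs and orient them. The \emph{pattern} of the tuple records $I$, the elements $\sigma,\sigma'$ for each $A_i$ with $i\in I$, and the following data on the successive factors of $W(\gamma_i)$ in Lemma~\ref{lem:decomp}:
\begin{itemize}
\item for an outer run, its letter and the dyadic range of its length;
\item for the core of a large arc $e$, the number of $e$, the direction of travel, and the dyadic size $H_e$ of the height of the core;
\item for any other core, the word itself.
\end{itemize}
The cores of the last type are determined by at most $3k$ words of height at most $4Y$, by $O(1)$ exponents $m\ll\log X$, and by $O(1)$ further choices. So there are $\lp Y^{O(1)}$ patterns, and we fix one.

Let $P_i$ be the product of the dyadic sizes of the outer runs of $\gamma_i$. Let $m_i(e)$ be the number of times $\gamma_i$ traverses the large arc $e$. By~\eqref{eq:proper} and Lemma~\ref{lem:stop},
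\begin{equation}\label{eq:budget}
P_i\prod_eH_e^{m_i(e)}\le X\quad(i\in I),\qquad\qquad\sum_{i\in I}m_i(e)\ge2.
\end{equation}

\emph{Case 1: $Q\le Y^C$.} The matrices $A_i$, $i\in I$, are determined by the lengths of the outer runs and the cores of the large arcs. By~\eqref{eq:budget}, the number of choices for them is
\[
\ll\prod_{i\in I}P_i\prod_eH_e^2\le X^{\#I}.
\]
Since $G\ge X$ and $\#I\ge3$, the number of tuples is $\ll X^3G^{k-3}\lp Y^CXG^{k-2}$.

\emph{Case 2: $Q>Y^C$.} Upper triangular matrices in $\SL_2(\Z)$ commute, so after reordering we may assume that $A_2,A_3\in\Gamma_0^*(Q,X)$. Fix dyadic ranges $\omega(A_2)\approx\omega_2$ and $\omega(A_3)\approx\omega_3$. For $j=2,3$, let $\mathcal A_j$ be the set of large arcs traversed by $\gamma_1$ and by no path other than $\gamma_1,\gamma_j$. Put
\[
K_j=P_1\prod_{e\in\mathcal A_j}H_e^2.
\]
An arc in $\mathcal A_2\cap\mathcal A_3$ is traversed only by $\gamma_1$, so it has $m_1(e)\ge2$. Hence~\eqref{eq:budget} gives $K_2K_3\le X^2$.

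By Lemma~\ref{lem:rare}, there are $\lp G^{k-2}/\omega_3$ choices for $A_3,\ldots,A_k$. The cores of the arcs traversed by $\gamma_3,\ldots,\gamma_k$ are blocks of runs in the words of these matrices, so they have $\lp1$ possible values. This leaves $\lp K_2$ choices for $A_1$. By Lemma~\ref{lem:extend} there are then $\lp\omega_2$ choices for $A_2$. The same argument applies with the indices $2$ and $3$ exchanged. So the number of tuples is
\[
\lp G^{k-2}\min\left\{K_2\frac{\omega_2}{\omega_3},\,K_3\frac{\omega_3}{\omega_2}\right\}\le G^{k-2}\sqrt{K_2K_3}\le XG^{k-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exc}}
A tuple counted by $N_s^*(Q,X)$ has a minimal non-free subtuple of length at least $2$. So the upper bound follows from Lemmas~\ref{lem:pairs} and~\ref{lem:minimal}.

For the lower bound, we use the following remark.
\begin{equation}\label{eq:cent}
\parbox{0.8\textwidth}{A matrix of infinite order in $\Gamma_0^*(Q,X)$ commutes with $\lp X/Q$ elements of $\Gamma_0(Q,X)$.}
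\end{equation}
Indeed, its centraliser in $\Gamma_0(Q)$ has the form $\{\pm B^n\}$. If $B$ is hyperbolic, the trace of $B^n$ grows exponentially. If $B$ is parabolic, the lower left entry of $B^n$ is at least $|n|Q$ in absolute value.

There are $\sum_{m\le X/Q}\varphi(mQ)=X^{2+o(1)}/Q$ matrices $A\in\Gamma_0^*(Q,X)$ with $1\le a,d\le c$. In view of~\eqref{eq:GT} and~\eqref{eq:cent}, every tuple counted by $N_k^*(Q,X)$ thus extends in $G^{s-k}X^{o(1)}$ ways to one counted by $N_s^*(Q,X)$.

For these matrices $A$ we also have $\|L^{-1}A\|\le X$. The triples $(L^n,A,L^{-1}A)$ with $1\le n\le X$ are non-free and have no commuting entries. At most $2T$ choices of $A$ produce an entry of finite order. Hence $N_3^*(Q,X)\ge X^{1+o(1)}G$. This suffices unless $\delta_Q=1$ and $Q\le X^{1/2}$.

In that case, let $E$ be the matrix~\eqref{eq:ell} with $c=Q$. There are $X^{2+o(1)}Q^{-2}$ pairs $1\le m,n\le X/(4Q)$ with $\gcd(Qm,n-mr)=1$. Each gives matrices
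\[
A=\begin{bmatrix}a&*\\Qm&n-mr\end{bmatrix},\qquad
AE=\begin{bmatrix}(an-1)/m&*\\Qn&n(t-r)-m\end{bmatrix}
\]
in $\Gamma_0(Q,X)$, where $1\le a\le Qm$. The pair $(A,AE)$ is non-free. Apart from at most $2T$ choices of $A$, both entries have infinite order, and then they do not commute. So $N_2^*(Q,X)\ge X^{2+o(1)}Q^{-2}$, which completes the proof.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $K$ be the number of ordered pairs of commuting matrices of infinite order in $\Gamma_0^*(Q,X)$. We claim that
\begin{equation}\label{eq:K}
K=4G+\kappa(Q)X^2+O(X^{1+o(1)})\qquad\text{and}\qquad K\lp G.
\end{equation}

Let $B$ be hyperbolic of trace $t$, and let $n\ge2$. Then $B^n-uB$ is scalar for some integer $u$ with $|u|\ge|t|$, and $|\Tr B^n|\ge t^2-2$. So $\|B^n\|\le X$ implies $\|B\|\ll X/|t|$. By Lemma~\ref{lem:single}(ii), this happens for $\lp X$ centralisers $\{\pm B^n\}$, and each contributes $O(\log^2X)$ pairs. All other hyperbolic pairs have the form $(A,\pm A^{\pm1})$. Only $\lp X$ matrices in $\Gamma_0(Q,X)$ are not hyperbolic. So there are $4G+O(X^{1+o(1)})$ hyperbolic pairs.

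The parabolic elements of $\Gamma_0(Q)$ which fix a reduced fraction $u/v$ are
\[
\pm\begin{bmatrix}1-nuv&nu^2\\-nv^2&1+nuv\end{bmatrix},
\]
where $n\ne0$ is a multiple of $w=Q/\gcd(Q,v^2)$. Put $h=\max\{|u|,v\}$. The number of these matrices of height at most $X$ is $4X/(wh^2)+O(1)$, and it is zero if $h>X^{1/2}$. Squaring and summing over $u/v$ gives $\kappa(Q)X^2+O(X\log X)$ parabolic pairs. Their number is also $\lp X^2/Q$, by Lemma~\ref{lem:single}(ii) and~\eqref{eq:cent}. This proves~\eqref{eq:K}.

A uniformly random tuple in $\Gamma_0(Q,X)^s$ is obviously non-free exactly when one of the following events occurs.
\begin{itemize}
\item Some $A_i$ has finite order. For each $i$ this has probability $T/G\lp X^{-1}$.
\item Some pair $(A_i,A_j)$, $i<j$, is counted by $K$. For each pair this has probability $K/G^2\lp X^{-1}$.
\item At least two entries are among the $4\lfloor X\rfloor$ matrices $\pm L^n$, $0<|n|\le X$. The number of such tuples is the last sum in $M_s(Q,X)$, up to $O(XG^{s-2})$.
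\end{itemize}
If two of these events occur together, then they involve disjoint sets of entries, or else three entries in $\Gamma_0^*(Q,X)$ commute. By independence in the first case and by~\eqref{eq:cent} in the second, the probability of this is $\lp X^{-1}$ times that of one of the two events.

We have $4X\le G\ll X^2$ and $\kappa(Q)\ll1$, and the last sum in $M_s(Q,X)$ has order $X^2G^{s-2}$. Hence
\begin{equation}\label{eq:M}
M_s(Q,X)\asymp TG^{s-1}+X^2G^{s-2}.
\end{equation}
Inclusion--exclusion and~\eqref{eq:K} now give
\[
N_s(Q,X)-N_s^*(Q,X)=\left(1+O\left(X^{-1+o(1)}\right)\right)M_s(Q,X).
\]
Finally, $N_s^*(Q,X)\lp M_s(Q,X)/X$ by Theorem~\ref{thm:exc}, \eqref{eq:GT} and~\eqref{eq:M}.

\subsection{Proofs of Corollaries~\ref{cor:order} and~\ref{cor:fixed}}
Corollary~\ref{cor:order} follows from Theorem~\ref{thm:main}, \eqref{eq:M} and~\eqref{eq:GT}.

For fixed $Q$ we have $G\sim g_QX^2$, see Bulinski and Shparlinski~\cite[Corollary~1.3]{BS}. This settles the case $\delta_Q=0$ of Corollary~\ref{cor:fixed}, where $T=2$. It remains to evaluate $T$ when $\delta_Q=1$.

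An elliptic matrix with trace $t$ and fixed point $z\in\mathbb H$ has $|c|=\theta/\operatorname{Im}z$ and $|b|=\theta|z|^2/\operatorname{Im}z$, where $\theta=\sqrt{4-t^2}/2$. Its height is $\max\{|b|,|c|\}+O(1)$. Integrating, we see that the height is at most $X$ on a region of hyperbolic area $(4/\theta+o(1))X$.

These regions are defined by a norm, so the area formula shows that they are well-rounded in the sense of Eskin and McMullen~\cite{EM}. By their counting theorem, the orbit of an elliptic point of order $m$ meets such a region in asymptotically $\mathrm{area}/(m\mathcal V)$ points, where $\mathcal V=\pi\psi(Q)/3$ is the covolume. A point of order $2$ accounts for two matrices, and a point of order $3$ for four. Therefore
\[
T\sim\frac{12\nu_2+32\nu_3/\sqrt3}{\pi\psi(Q)}\,X,
\]
and the term $sTG^{s-1}$ dominates $M_s(Q,X)$.

\section{Comments}

\subsection{The main term for growing $Q$}
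We keep $G$ and $T$ in $M_s(Q,X)$ because we do not have formulas for them with relative error $X^{-1+o(1)}$. For $Q\le X^{1-\varepsilon}$ one has $G\sim g_QX^2$ by~\cite{BS}. A uniform asymptotic formula for $T$ is a question about roots of quadratic congruences, which we have not addressed.

The term with $T$ matters only if $Q$ is bounded, or if $\delta_Q=1$ and $Q\le X^{1/2+o(1)}$. Also, $\kappa(Q)\to0$ as $Q\to\infty$, by dominated convergence. Hence
\[
N_s(Q,X)\sim8s(s-1)g_Q^{s-2}X^{2s-2}
\]
for $X^{1/2+\varepsilon}\le Q\le X^{1-\varepsilon}$. If $\delta_Q=0$, the lower bound on $Q$ can be relaxed to $Q\to\infty$.

\subsection{Other subgroups}
Lemma~\ref{lem:minimal} with $Q=1$ applies to tuples from any subgroup of $\SL_2(\Z)$. By the first paragraph of the proof of Lemma~\ref{lem:pairs}, a non-free pair in a subgroup without elliptic elements commutes. So in any such subgroup, at most $X^{2s-3+o(1)}$ non-free $s$-tuples of height at most $X$ have no commuting pair of entries. It would be interesting to find the sharp dependence on the level for $\Gamma_1(Q)$ and $\Gamma(Q)$.

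\end{document}
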